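\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\diam}{\operatorname{diam}}

\title{Unknown Frictions in Bunching Designs:\\ Diffuse Mass and the Excluded Window}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
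We study tax kinks at which bunching is diffuse and neither the friction nor its width is known. The model admits optimization errors, misperceived thresholds, income risk, lumpy choices, adjustment costs, and heterogeneous elasticities, with counterfactual densities of any H\"older smoothness $s>0$. These frictions spread the excess mass but conserve its total. If $\tau(h)$ is the unknown share spread farther than $h$ from a kink of size $d$, the attainable precision for the elasticity is
$\min\{1,\inf_{h\geq d}[(\sqrt{h/n}+h^{s+1})/d+\tau(h)]\}$.
Under a doubling condition, met by log-concave and Cauchy profiles of every location and scale, one finite-sample honest confidence set with a data-driven window attains this order at every population. No honest set improves on it at any interior population. Without a tail restriction, no informative upper confidence bound exists. A lower bound and a point estimator remain available, and the estimator loses a factor $\sqrt{\log n}$ that cannot be avoided. For classical errors of size $\sigma\geq d$ and unknown law, the minimax rate is $\min\{1,(\sqrt{\sigma/n}+\sigma^{s+1})/d\}$. Kinks much smaller than $\sigma^{s+1}$ therefore permit no consistent estimation, however large the sample.
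\end{abstract}

\section{Introduction}
A tax kink rarely produces a clean atom. People miss their targets, misread the threshold, or cannot adjust income continuously, and the excess mass is spread over a neighborhood of unknown width. Applied work excludes a window around the kink, fits a curve outside it, and counts the excess inside. A narrow window loses part of the response. A wide window adds noise and lengthens the extrapolation. The width is commonly chosen by eye, and the reported interval treats it as correct.

This paper determines what can be learned when the friction is left unspecified. Let $d$ be the change in the log net-of-tax rate. For a broad class of optimizing behavior, a person's response to the kink is a monotone function of counterfactual log income. We show that monotonicity implies a conservation law. The excess mass is a nonnegative measure whose total equals the response to a linear tax change of size $d$. Frictions determine where this measure sits. Write $\tau(h)$ for the share lying farther than $h$ from the threshold.

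The main theorem identifies the best precision at each population $M$ separately. With $n$ observations and counterfactual smoothness $s$, it is
\begin{equation}\label{eq:rate}
 \rho_n(M)=\min\left\{1,\ \inf_{h\geq d}\left[\frac{w_n(h)}{d}+\tau(h)\right]\right\},
 \qquad w_n(h)=\sqrt{h/n}+h^{s+1}.
\end{equation}
The three terms are sampling noise, extrapolation error, and response lost outside the window. A researcher who knew $\tau$ could choose $h$ to balance them. We construct a confidence set that achieves this balance without knowing $\tau$, with finite-sample coverage and no logarithmic loss. The only tail restriction is that widening a window by a fixed factor at least doubles the odds of capturing a unit of excess mass. A matching lower bound holds at every population in the interior of the class, for all procedures based on the full sample.

A second result describes what survives with no tail restriction. Every elasticity above the true one is then observationally equivalent to it. Lower confidence bounds remain valid, because a misplaced window can only understate the response. One such bound also estimates the elasticity at the rate \eqref{eq:rate} up to a factor $\sqrt{\log n}$, and we show that this factor is necessary.

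A third result covers the textbook model, in which an independent error of size $\sigma$ is added to an isoelastic choice. When $\sigma\geq d$, the minimax rate is $\min\{1,w_n(\sigma)/d\}$. This reverses a conclusion of the frictionless theory. There, shrinking the kink always reduces the ambiguity caused by extrapolation. With frictions, the ambiguity is smallest when $d$ is of order $\sigma$.

All results concern orders of magnitude. The procedures are explicit, but their constants are conservative and we report no simulations.

\section{Related literature and scope of the results}
Bunching estimators originate with \citet{saez2010}, \citet{chetty2011}, and \citet{kleven2013}; \citet{kleven2016} surveys them. The belief that a wide enough window recovers diffuse excess mass is part of this tradition. Theorem~\ref{thm:conserve} gives an exact version of it. \citet{blomquist2021} show that a kink does not identify the elasticity when the counterfactual is unrestricted. Our lower bounds build on their idea of changing the response and the counterfactual together.

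Our starting point is \citet{huang2026}. For a homogeneous elasticity, an exact behavioral atom, a known background atom $\gamma$, and $s\leq1$, that paper obtains the minimax rate $\min\{1,\sqrt{(\gamma+d)/(nd^2)}+d^s\}$. It lists diffuse frictions and higher smoothness as open problems. We follow it in inverting tests with a deterministic smoothness allowance and in using separate lower bounds for noise and extrapolation. For an exact atom, \eqref{eq:rate} reduces to its rate with $\gamma=0$. We do not treat background atoms.

Earlier treatments of diffuse bunching specify either the friction or its extent. \citet{song2025} confines errors to a known window, and \citet{goff2026} assumes a bound on them. We use the potential-outcome description of a kink found in both papers. \citet{bertanha2023} defer identification under optimization errors to other work and show that polynomial fitting need not remove such errors. They point to an unpublished deconvolution method of Cattaneo, Jansson, Ma, and Slemrod, which we have not consulted. \citet{anagol2024} replace the window by a one-parameter model of sparse opportunities. \citet{bosch2020} propose a data-driven window, and \citet{noack2023} study the related donut discontinuity design with a given donut. We know of no earlier optimality theory for diffuse bunching, or uniformly valid inference when its width is unknown.

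The statistical ideas have their own history. Confidence intervals generally cannot adapt to unknown regularity \citep{low1997}, although one-sided statements may survive \citep{donoho1988}. Our doubling condition is an analogue of the self-similarity and polished-tail conditions of \citet{gine2010} and \citet{szabo2015}. It holds for familiar distributions by a dilation inequality of the kind proved by \citet{guedon1999}. Benchmarking interval length at each distribution follows \citet{cai2013}. The estimator for unrestricted frictions is a one-sided form of the method of \citet{lepskii1991}, and its lower bound uses the argument of \citet{brown1996}.

\section{A behavioral model and the observed experiment}
\subsection{Individual optimization with frictions}
The net-of-tax rate falls from $s_0$ to $s_1>0$ at income $k$, and $d=\log(s_0/s_1)$. A person has productivity $A>0$ and type $\omega=(Z,v,\pi,U)$. She chooses $\zeta$ from a compact set $Z\subset(0,\infty)$ to maximize
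\begin{equation}\label{eq:utility}
 s_1A\zeta+(s_0-s_1)\int\min\{A\zeta,k\xi\}\,\pi(\mathrm d\xi)-A\,v(\zeta).
\end{equation}
The cost $v$ is any lower semicontinuous real function. The probability measure $\pi$ on $(0,\infty)$ is her belief about the threshold relative to $k$. Recorded log income, centered at the threshold, is $Y=\log(A\zeta/k)+U$.

The isoelastic model has $v(\zeta)=\frac{\theta}{1+\theta}\zeta^{1+1/\theta}$, $\pi$ concentrated at one, and $U=0$. A nonzero $U$ is an optimization or measurement error. Other beliefs $\pi$ represent misperception or anticipated income risk. A finite $Z$ gives lumpy choices. A fixed charge for leaving the no-kink choice gives adjustment costs. All of these can vary across people and occur together.

\begin{proposition}[Monotone responses]\label{prop:mono}
Suppose $s_j\zeta-v(\zeta)$ has a unique maximizer $\zeta_j$ on $Z$ for $j=0,1$, and ties in \eqref{eq:utility} are resolved toward lower income. Let $X=\log(A\zeta_0/k)+U$ be recorded log income without the kink. Then $Y=X-R_\omega(X)$, where $R_\omega$ is nondecreasing with limits $0$ at $-\infty$ and $t_\omega=\log(\zeta_0/\zeta_1)$ at $+\infty$.
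\end{proposition}
This is an application of monotone comparative statics \citep{topkis1978}. Only its conclusion is used below.

\subsection{The population class and the elasticity}
Fix $s>0$, $0<a<T$ with $T\geq1$, $0<\varepsilon\leq1$, and $c,L>0$ with $4c\leq\min\{L,1/\varepsilon\}$. Put $m=\lceil s\rceil$, $\I=[-\varepsilon,\varepsilon]$, and
\[
 \|f\|_s=\max_{0\leq j<m}\sup_{\I}|f^{(j)}|
 +\sup_{x\neq y\in\I}\frac{|f^{(m-1)}(x)-f^{(m-1)}(y)|}{|x-y|^{s-m+1}}.
\]

\begin{assumption}[Population class]\label{ass:class}
A population $M\in\M$ consists of a probability measure $\Lambda$ on types and jointly measurable functions $f_\omega(x)$ and $R_\omega(x)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $(\omega,X)$ has joint density $f_\omega(x)$ with respect to $\Lambda(\mathrm d\omega)\dd x$, with $f_\omega\geq c$ on $\I$ and $\|f_\omega\|_s\leq L$.
\item $Y=X-R_\omega(X)$, where $R_\omega$ is nondecreasing and right-continuous, with limits $0$ and $t_\omega\leq\varepsilon/2$.
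\item The distribution functions $F_0$ of $X$ and $F_1$ of $X-t_\omega$ satisfy $F_0(d\theta)=F_1(0)$ for some $\theta=\theta(M)\in[a,T]$.
\end{enumerate}
\end{assumption}
We observe $n\geq2$ independent copies of $Y$, with law $P_M$. Throughout, $\alpha\in(0,1/2)$ is fixed and $0<d\leq d_0$, where $d_0$ is small enough in terms of the fixed constants. Constants in $\lesssim$ and $\asymp$ never depend on $n$, $d$, or $M$.

The target $\theta$ is unique because $F_0$ is strictly increasing on $\I$. A linear tax change of size $d$ lowers the income quantile that ends at the threshold by $d\theta$. Call $M$ \emph{homogeneous} if $t_\omega$ is the same for all types; then $t_\omega=d\theta$. For isoelastic agents subject to errors, misperception, or income risk, $\theta$ is the structural elasticity. Under adjustment costs or lumpy choices it is the response net of those frictions, an observed elasticity in the sense of \citet{chetty2012}.

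The functions $f_\omega$ need not integrate to one separately. This accommodates unbounded errors. Suppose $X=X^*+U$ with independent terms, and the log density of $X^*$ has bounded derivatives of orders $1$ to $m$. Taking $\Lambda$ to be the law of $U$ given $X=0$ then gives (i) for suitable $c$ and $L$.

\section{Identification, conservation, and extrapolation}
\subsection{Frictions relocate excess mass}
Divide each response $t_\omega$ into increments $r\in(0,t_\omega)$ and give each increment the location
\[
 u=u_\omega(r)=\min\{x:R_\omega(x)\geq r\}-r.
\]
Let $\nu$ be the measure $\Lambda(\mathrm d\omega)\dd r$ on $\{0<r<t_\omega\}$. Let $\mu_\omega$ be the image of Lebesgue measure on $(0,t_\omega)$ under $u_\omega$, and put $\mu=\int\mu_\omega\,\Lambda(\mathrm d\omega)$.

\begin{theorem}[Conservation of excess mass]\label{thm:conserve}
The map $x\mapsto x-R_\omega(x)$ sends Lebesgue measure to Lebesgue measure plus $\mu_\omega$, a nonnegative measure of mass $t_\omega$. For every $y$,
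\begin{equation}\label{eq:rep}
 \begin{aligned}
 \Prob(Y\leq y)&=F_0(y)+\int f_\omega(y+r)\1\{u\leq y\}\dd\nu,\\
 F_1(y)&=F_0(y)+\int f_\omega(y+r)\dd\nu.
 \end{aligned}
\end{equation}
\end{theorem}
Write $\bar t=\mu(\R)$. We call $\phi=\mu/\bar t$ the \emph{bunching profile} and set $\tau(h)=\phi(|u|>h)$. Without frictions, $R_\omega(x)=\min\{x_+,t_\omega\}$ and $\phi$ is an atom at zero. With a common elasticity and additive errors, $u=U$. With a misperceived threshold, $u=\log\xi$.

The quantity $F_1(0)-F_0(0)$ lies in $[c\bar t,L\bar t]$ by \eqref{eq:rep}, and in $[cad,LTd]$ by Assumption~\ref{ass:class}(iii). Hence
\begin{equation}\label{eq:tbar}
 cad/L\leq\bar t\leq h_0/4,\qquad\text{where } h_0=4LTd/c.
\end{equation}

\subsection{A contrast from an excluded window}
Let $p_0,\ldots,p_m$ be the Lagrange basis polynomials for the nodes $1,Q,\ldots,Q^m$. Choose $Q\geq2$ so large that
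\begin{equation}\label{eq:Q}
 \sup_{|x|\leq1}\sum_{j=1}^m|p_j(x)|\leq\frac{c}{4L}.
\end{equation}
Since $\sum_jp_j=1$, it follows that $p_0\geq3/4$ and $\sum_{j}|p_j|\leq3/2$ on $[-1,1]$. A window $h$ is \emph{admissible} if $h\geq h_0$ and $Q^mh\leq\varepsilon/2$. For $\vartheta\in[0,T]$ define
\begin{equation}\label{eq:G}
 G_h(\vartheta)=\sum_{j=0}^m\Big\{p_j(0)\,\Prob(0<Y\leq Q^jh)
 +p_j(-d\vartheta/h)\,\Prob(-Q^jh\leq Y\leq0)\Big\}.
\end{equation}
This is a Richardson extrapolation of the structural moment $g(\vartheta)=F_1(0)-F_0(d\vartheta)$. That moment vanishes at $\theta$ and has slope in $[-Ld,-cd]$.

\begin{lemma}[Window contrast]\label{lem:contrast}
Put $b=4LQ^{m(s+1)}$ and $\overline\Gamma(h)=\frac32L\bar t\,\tau(h)$. For $M\in\M$, admissible $h$, and $\vartheta\in[0,T]$, there is a number $\Gamma_h(\vartheta)$ with
\begin{equation}\label{eq:contrast}
 |G_h(\vartheta)-g(\vartheta)+\Gamma_h(\vartheta)|\leq bh^{s+1},
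 \qquad \tfrac c2\,\bar t\,\tau(h)\leq\Gamma_h(\vartheta)\leq\overline\Gamma(h).
\end{equation}
Moreover,
\begin{equation}\label{eq:bulk}
 G_h(0)\leq bh^{s+1}+\tfrac32L\bar t\,\{1-\tau(Q^mh)\}.
\end{equation}
\end{lemma}
We call $\Gamma_h$ the leakage. The widely spaced nodes make it nonnegative and comparable to $d\tau(h)$ for every profile, although the extrapolation weights have both signs. Inequality \eqref{eq:bulk} says that a large contrast certifies that the window has reached the bulk of the profile.

\subsection{Hidden tails and regular tails}
Let $\Theta(M)$ be the set of $\theta(M')$ over $M'\in\M$ with $P_{M'}=P_M$.

\begin{theorem}[No upper bound for unrestricted frictions]\label{thm:noupper}
For every $M\in\M$, $\Theta(M)\supseteq[\theta(M),T]$. Hence a confidence set with level $1-\alpha$ on $\M$ contains $T$ with probability at least $1-\alpha$ at every population.
\end{theorem}
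The conclusion applies even when the data show a perfect atom, since an additional response can be hidden in the counterfactual. Two-sided inference must therefore relate the tail of the profile to its visible part. Let $\lambda(h)=\{1-\tau(h)\}/\tau(h)\in[0,\infty]$ be the odds of capture.

\begin{assumption}[Doubling]\label{ass:double}
For fixed $K\geq2$, the class $\M_K$ contains those $M\in\M$ with $\lambda(Kh)\geq2\lambda(h)$ for all $h\geq h_0$.
\end{assumption}
The condition places no bound on the width of the profile. Write $\Theta_K(M)$ for the identified set within $\M_K$.

\begin{lemma}[Regular profiles]\label{lem:regular}
Doubling holds with $K=3$ if $\phi$ is a point mass. It also holds with $K=3$ if $\phi$ has a continuous distribution function $\Phi$ such that $1/\Phi$ and $1/(1-\Phi)$ are convex, the value $\infty$ being allowed.
\end{lemma}
The hypothesis holds whenever $\Phi$ and $1-\Phi$ are log-concave. It also holds whenever $\phi$ has a density whose power $-1/2$ is convex \citep{borell1975}. Thus it covers all log-concave laws and all Student laws with at least one degree of freedom, at any location and scale.

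\section{Matching precision bounds at each population}
Call $M$ \emph{interior} if $f_\omega\geq2c$ on $\I$, $\|f_\omega\|_s\leq L/2$, and $\theta(M)\leq(a+T)/2$.

\begin{theorem}[Optimal precision with an unknown window]\label{thm:main}
Fix $K\geq2$. There are $d_0,\kappa_1,\kappa_2>0$ such that the following hold for all $n\geq2$ and $d\leq d_0$.
\begin{enumerate}[label=(\roman*)]
\item The set $C_n$ and estimator $\widehat\theta$ of Section~\ref{sec:feasible} satisfy, for every $M\in\M_K$,
\[
 \Prob_M\{\Theta_K(M)\subseteq C_n\}\geq1-\alpha,\qquad
 \E_M\diam(C_n)+\E_M|\widehat\theta-\theta(M)|\leq\kappa_2\rho_n(M).
\]
\item Let $M$ be an interior member of $\M_{K_0}$, where $4K_0^3\leq K$. There is $M'\in\M_K$, homogeneous if $M$ is, with two properties. Every confidence set $C$ with level $1-\alpha$ at $M$ and $M'$ has
\[
 \E_M\diam(C)\geq\kappa_1\rho_n(M).
\]
Every estimator has expected absolute error at least $\kappa_1\rho_n(M)$ at $M$, or at least $\kappa_1\rho_n(M')$ at $M'$.
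\end{enumerate}
\end{theorem}
Part (ii) is not a worst-case statement. It applies to each given counterfactual and each given friction, including sets designed for that particular population. With $K=108$, the two parts match at every interior population covered by Lemma~\ref{lem:regular}.

\begin{corollary}[Population ambiguity]\label{cor:id}
For $M$ as in Theorem~\ref{thm:main}(ii),
\[
 \diam\Theta_K(M)\asymp\min\Big\{1,\ \inf_{h\geq d}\big[h^{s+1}/d+\tau(h)\big]\Big\}.
\]
\end{corollary}

\begin{table}[tb]
\centering\small
\begin{tabular}{ll}
\toprule
Profile & Order of $\rho_n$, before truncation at one\\
\midrule
Exact atom & $(nd)^{-1/2}+d^s$\\
Uniform & $w_n(d+\sigma)/d$\\
Laplace & $w_n(d+\sigma\ell)/d$, with $\ell=\log\{e+d/w_n(\sigma)\}$\\
Student, $p$ degrees of freedom & $(nd)^{-1/2}+d^s+\{\sigma/(nd^2)\}^{p/(2p+1)}+(\sigma^{s+1}/d)^{p/(p+s+1)}$\\
\bottomrule
\end{tabular}
\caption{The minimum in \eqref{eq:rate} for centered profiles of scale $\sigma$, with $p\geq1$. The same confidence set attains every row.}
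\label{tab:rates}
\end{table}

Table~\ref{tab:rates} shows that tail shape affects the rate. It does not affect whether the rate tends to zero.

\begin{corollary}[Weak identification under frictions]\label{cor:weak}
Suppose the profiles are one fixed law, other than an atom at zero, rescaled by $\sigma=\sigma_n$. Then $\rho_n\to0$ if and only if
\[
 \frac{nd^2}{\sigma+d}\to\infty\qquad\text{and}\qquad\frac{(\sigma+d)^{s+1}}{d}\to0.
\]
\end{corollary}
In the first condition, the friction scale takes the place of the background mass in the concentration index of \citet{huang2026}. The second is a lower limit on the kink size that more data cannot relax.

These obstacles do not come from the generality of $\M$. Let $\mathcal A_\sigma\subset\M$ contain the populations in which $Y$ is the frictionless isoelastic choice plus an independent error with $|U|\leq\sigma$. Here $\omega=U$ and $\Lambda$ is the unknown law of $U$.

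\begin{theorem}[Classical errors]\label{thm:classical}
There is $\sigma_0>0$ such that, for $d\leq\sigma\leq\sigma_0$ and known $\sigma$, the minimax expected absolute error over $\mathcal A_\sigma$ has order $\min\{1,w_n(\sigma)/d\}$. So does the smallest worst-case expected diameter of a confidence set with level $1-\alpha$ on $\mathcal A_\sigma$.
\end{theorem}

\section{Feasible, honest inference with an estimated window}\label{sec:feasible}
\subsection{Estimating the leakage}
Given at least $n/3$ observations, let $\widehat G_h$ be \eqref{eq:G} with frequencies in place of probabilities. Let $D_h$ be three times the largest absolute error among these $2(m+1)$ frequencies. By \eqref{eq:rep} and \eqref{eq:tbar}, each probability is at most $2LQ^mh+L\bar t\leq3LQ^mh$. Therefore
\begin{equation}\label{eq:noise}
 \sup_\vartheta|\widehat G_h(\vartheta)-G_h(\vartheta)|\leq D_h,\qquad
 \E D_h^2\leq Vh/n,\qquad V=162(m+1)LQ^m.
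\end{equation}
Fix an integer $J$ with $2^J\geq36L^3T/(c^3a)$ and put $N=Q^mK^J$. Let $\mathcal H$ contain the windows $h=2^ih_0$, $i\geq0$, for which $Nh$ is admissible. Define
\[
 z_h=\sqrt{2VNh/(\alpha n)},\qquad q_h=z_h+b(Nh)^{s+1},
\]
and
\begin{equation}\label{eq:leak}
 \widehat\Gamma_h=
 \begin{cases}
 \dfrac{6L}{c}\Big\{\big(\widehat G_{Nh}(0)-\widehat G_h(0)\big)_++2q_h\Big\},
 &\text{if }\widehat G_h(0)>q_h+cad/2,\\[2mm]
 Lh_0,&\text{otherwise.}
 \end{cases}
\end{equation}
The condition in \eqref{eq:leak} checks that the window has reached the bulk of the profile. If it has, doubling implies that most of the leaked mass is recovered by widening the window to $Nh$, so the change in the contrast bounds the leakage. If it has not, we use a bound that holds for every profile.

\subsection{Selecting the window and inverting the test}
Split the sample into halves. On the first half, choose $\widehat h\in\mathcal H$ to minimize $\widehat\Gamma_h+q_h$. On the second half, compute
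\begin{equation}\label{eq:CS}
 C_n=\big\{\vartheta\in[a,T]:-q_{\widehat h}-\widehat\Gamma_{\widehat h}\leq\widehat G_{\widehat h}(\vartheta)\leq q_{\widehat h}\big\},
\end{equation}
and let $\widehat\theta$ be the smallest minimizer of $|\widehat G_{\widehat h}|$ on $[a,T]$. The inequalities are polynomial in $\vartheta$ of degree at most $m$. Every window in $\mathcal H$ gives a valid set, so selection affects only length. We set $\diam(\varnothing)=0$.

\subsection{Inference with no tail restriction}
Now use the whole sample and all admissible windows $h_i=2^ih_0$. Put
\[
 x_i=i+\log\{8(m+1)/\alpha\},\qquad z(h,x)=3\sqrt{6LQ^mhx/n}+3x/n.
\]
Let $\widetilde\theta$ be the smallest $\vartheta\in[a,T]$ such that
\begin{equation}\label{eq:onesided}
 \widehat G_{h_i}(\vartheta)\leq bh_i^{s+1}+z(h_i,x_i)\quad\text{for all }i,
\end{equation}
and let $\widetilde\theta=T$ if there is none.

\begin{theorem}[Unrestricted frictions]\label{thm:free}
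For every $M\in\M$, $\Prob_M\{\widetilde\theta\leq\inf\Theta(M)\}\geq1-\alpha$ and
\begin{equation}\label{eq:lograte}
 \E_M|\widetilde\theta-\theta(M)|\lesssim
 \min\left\{1,\ \inf_{h\geq d}\left[\frac{\sqrt{h\log(eh/d)/n}+h^{s+1}}{d}+\tau(h)\right]\right\}.
\end{equation}
If $d=n^{-\beta}$ with $1/(2s+1)<\beta<1$, then as $n\to\infty$,
\begin{equation}\label{eq:price}
 \inf_{\check\theta}\ \sup_{M\in\M}\frac{\E_M|\check\theta-\theta(M)|}{\rho_n(M)}\asymp\sqrt{\log n},
\end{equation}
where the infimum is over all estimators.
\end{theorem}
Doubling thus has two effects. It makes upper bounds possible, and it removes the logarithmic cost of choosing the window.

\section{Practical implications and conclusion}
A bunching estimate from a chosen window supports a lower bound under very weak behavioral assumptions. An upper bound needs a further restriction on the tail of the profile, and that restriction cannot be verified from the data. It is most doubtful when a sharp spike may be accompanied by a faint, wide shoulder. In that case the one-sided bound of Theorem~\ref{thm:free} is the appropriate report. Theorem~\ref{thm:conserve} also bears on the interpretation of small estimates. Within this model, a bunching estimand falls short of the response to an equal linear reform only through mass outside the window and error in the counterfactual.

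The smoothness constants and $K$ are inputs. The model excludes notches, participation responses, and heaping on a fixed grid. Sharp constants, and tuning suited to moderate samples, remain open.

\appendix
\section{Proofs}
\subsection{Responses, conservation, and the window contrast}
\begin{proof}[Proof of Proposition~\ref{prop:mono}]
After division by $A$, the objective is
\[
 s_1\zeta-v(\zeta)+(s_0-s_1)\int\min\{\zeta,\xi k/A\}\,\pi(\mathrm d\xi).
\]
For $\zeta>\zeta'$, the gain from choosing $\zeta$ over $\zeta'$ is nondecreasing in $k/A$. The smallest maximizer $\zeta^*$ is strictly better than every lower option, and it remains so when $k/A$ rises. Hence $\zeta^*$ is nondecreasing in $k/A$. The objective converges uniformly on $Z$ to $s_0\zeta-v(\zeta)$ as $k/A\to\infty$, and to $s_1\zeta-v(\zeta)$ as $k/A\to0$. Compactness, semicontinuity, and uniqueness give the limits $\zeta_0$ and $\zeta_1$ for $\zeta^*$. Take $R_\omega=\log(\zeta_0/\zeta^*)$. Its right-continuous version differs at only countably many points.
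\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conserve}]
Every $x\leq y$ satisfies $x-R_\omega(x)\leq y$. For $x=y+r$ with $r>0$, this inequality reads $R_\omega(y+r)\geq r$. It fails if $r>t_\omega$, and for $r<t_\omega$ it is equivalent to $u_\omega(r)\leq y$. Up to one point, therefore,
\[
 \{x:x-R_\omega(x)\leq y\}=(-\infty,y]\cup\{y+r:0<r<t_\omega,\ u_\omega(r)\leq y\}.
\]
It follows that the preimage of $(y_1,y_2]$ has length $y_2-y_1+\mu_\omega((y_1,y_2])$. Integrating $f_\omega$ over the displayed set gives the first line of \eqref{eq:rep}. Integrating it over $(-\infty,y+t_\omega]$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:contrast}]
First, \eqref{eq:Q} can be met. In $p_j(x)=\prod_{i\neq j}(x-Q^i)/(Q^j-Q^i)$, the factors with $i>j$ tend to one as $Q\to\infty$ and those with $i<j$ tend to zero, uniformly for $|x|\leq1$.

For $0<y\leq\varepsilon/2$, \eqref{eq:rep} and its left limit give $\Prob(Y\leq y)=F_1(y)-\ell_+(y)$ and $\Prob(Y<-y)=F_0(-y)+\ell_-(y)$, where
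\[
 \ell_+(y)=\int_{u>y}f_\omega(r+y)\dd\nu,\qquad
 \ell_-(y)=\int_{u<-y}f_\omega(r-y)\dd\nu.
\]
All arguments of $f_\omega$ lie in $\I$. Put $x=-d\vartheta/h\in[-1,0]$. The terms in $\Prob(Y\leq0)$ cancel in \eqref{eq:G}, so
\begin{align*}
 G_h(\vartheta)&=\sum_j\{p_j(0)F_1(Q^jh)-p_j(x)F_0(-Q^jh)\}-\Gamma_h(\vartheta),\\
 \Gamma_h(\vartheta)&=\sum_j\{p_j(0)\ell_+(Q^jh)+p_j(x)\ell_-(Q^jh)\}.
\end{align*}
On $|y|\leq\varepsilon/2$, each of $F_0$ and $F_1$ is within $L|y|^{s+1}$ of its Taylor polynomial of degree $m$ at zero. Interpolation reproduces these polynomials. The first sum therefore differs from $F_1(0)-F_0(d\vartheta)$ by at most $3L(Q^mh)^{s+1}+Lh^{s+1}\leq bh^{s+1}$.

Next, $\ell_+(h)\geq c\,\mu(u>h)$ and $0\leq\ell_+(Q^jh)\leq L\,\mu(u>h)$ for all $j$. By \eqref{eq:Q}, the sum $\sum_jp_j(0)\ell_+(Q^jh)$ lies between $(3c/4-c/4)\mu(u>h)$ and $\frac32L\,\mu(u>h)$. The same argument applies to $\ell_-$ with $\mu(u<-h)$. Adding the two proves \eqref{eq:contrast}.

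For \eqref{eq:bulk}, note that $G_h(0)=\sum_jp_j(0)\Prob(|Y|\leq Q^jh)$. For $0<y\leq Q^mh$, increments with $u>Q^mh$ contribute nothing to $\Prob(|Y|\leq y)$, and those with $|u|\leq Q^mh$ contribute at most $L\bar t\{1-\tau(Q^mh)\}$ in absolute value. What remains is
\[
 F_0(y)-F_0(-y)+\int_{u<-Q^mh}\{f_\omega(r+y)-f_\omega(r-y)\}\dd\nu.
\]
This is within $2Ly^{s+1}+2L\bar t\,y^s$ of a polynomial of degree at most $m$ that vanishes at zero. Since $\bar t\leq h/4$, its contribution to $G_h(0)$ is at most $\frac32\cdot\frac52L(Q^mh)^{s+1}\leq bh^{s+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
For a point mass, $\lambda$ takes only the values $0$ and $\infty$ and is nondecreasing. In the other case, put $x=\phi(u>h)$ and $x'=\phi(u<-h)$, so that $\tau(h)=x+x'$. We may assume $\tau(h)<1$. Since $h$ is the midpoint of $-h$ and $3h$, convexity gives, when $x>0$,
\[
 \frac1{\phi(u>3h)}\geq\frac2x-\frac1{1-x'}
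 =\frac{(1-x')+\{1-\tau(h)\}}{x(1-x')}\geq\frac{2-\tau(h)}{x}.
\]
Thus $\phi(u>3h)\leq x/\{2-\tau(h)\}$, which is also true when $x=0$. Adding the corresponding bound for the left tail gives $\tau(3h)\leq\tau(h)/\{2-\tau(h)\}$. This is equivalent to $\lambda(3h)\geq2\lambda(h)$.
\end{proof}

\subsection{Coverage and length with the selected window}
Put $\Delta(h)=w_n(h)+d\tau(h)$ and $\overline D_h=\max\{D_h,D_{Nh}\}$. Note that $q_h\asymp w_n(h)$ and, by \eqref{eq:tbar}, $\overline\Gamma(h)\asymp d\tau(h)$. By \eqref{eq:noise}, $\E\overline D_h^{\,2}\leq\alpha z_h^2$.

\begin{lemma}[Estimated leakage]\label{lem:leak}
Let $M\in\M_K$ and $h\in\mathcal H$. If $\overline D_h\leq z_h$, then $\overline\Gamma(h)\leq\widehat\Gamma_h$. For every sample,
\begin{equation}\label{eq:two}
 d\tau(h)\lesssim\widehat\Gamma_h+\overline D_h,\qquad
 \widehat\Gamma_h\lesssim\Delta(h)+\overline D_h.
\end{equation}
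\end{lemma}
\begin{proof}
Suppose the condition in \eqref{eq:leak} fails. Then $\widehat\Gamma_h=Lh_0\geq\overline\Gamma(h)$. Also, by \eqref{eq:contrast},
\[
 cad\leq g(0)\leq cad/2+2q_h+D_h+\overline\Gamma(h).
\]
Hence $\widehat\Gamma_h\lesssim d\lesssim\Delta(h)+D_h$, and all claims hold.

Suppose the condition holds. By \eqref{eq:contrast}, $G_{Nh}(0)-G_h(0)\leq\overline\Gamma(h)+2q_h$, which gives the second bound in \eqref{eq:two}. If $D_h>z_h+cad/4$, the first bound is immediate and the premise $\overline D_h\leq z_h$ fails. Otherwise $G_h(0)>bh^{s+1}+cad/4$. With $y=Q^mh$, \eqref{eq:bulk} and \eqref{eq:tbar} then give $1-\tau(y)\geq c^2a/(6L^2T)$. Applying Assumption~\ref{ass:double} $J$ times,
\[
 \tau(Nh)\leq\frac1{2^J\lambda(y)}=\frac{\tau(y)}{2^J\{1-\tau(y)\}}\leq\frac c{6L}\tau(h).
\]
By \eqref{eq:contrast} at $h$ and $Nh$,
\[
 G_{Nh}(0)-G_h(0)\geq\tfrac c4\,\bar t\,\tau(h)-2b(Nh)^{s+1}.
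\]
Multiplying by $6L/c$ and passing to sample contrasts yields
$\overline\Gamma(h)\leq\widehat\Gamma_h+(12L/c)(\overline D_h-z_h)$.
This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
\emph{Coverage.} Condition on the first half and write $h=\widehat h$. By Chebyshev's inequality, $\overline D_h\leq z_h$ on the second half with probability at least $1-\alpha$. This event depends on $M$ only through $P_M$. On it, \eqref{eq:contrast} and Lemma~\ref{lem:leak}, applied to any $M'\in\M_K$ with $P_{M'}=P_M$, give $\theta(M')\in C_n$.

\emph{Error at a given window.} For every $\vartheta\in[a,T]$,
\[
 cd|\vartheta-\theta|\leq|g(\vartheta)|\leq|\widehat G_h(\vartheta)|+\overline\Gamma(h)+q_h+D_h.
\]
On $C_n$ we have $|\widehat G_h|\leq q_h+\widehat\Gamma_h$. Also $|\widehat G_h(\widehat\theta)|\leq|\widehat G_h(\theta)|\leq\overline\Gamma(h)+q_h+D_h$. By \eqref{eq:two} and \eqref{eq:noise}, the conditional expectation of $\diam(C_n)+|\widehat\theta-\theta|$ is $\lesssim\Delta(\widehat h)/d$.

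\emph{Selection.} In this step all statistics refer to the first half. Let $h_*$ minimize $\Delta$ on $\mathcal H$, and let $S$ be the sum of $\overline D_h$ over $h\in\mathcal H$ with $h\leq h_*$. The grid is geometric, so $\E S\lesssim\sqrt{h_*/n}$. By the definition of $\widehat h$ and \eqref{eq:two},
\[
 \widehat\Gamma_{\widehat h}+q_{\widehat h}\leq\widehat\Gamma_{h_*}+q_{h_*}\lesssim\Delta(h_*)+S.
\]
This bounds $w_n(\widehat h)$. If $\widehat h\geq h_*$, then $\tau(\widehat h)\leq\tau(h_*)$. If $\widehat h<h_*$, then \eqref{eq:two} gives $d\tau(\widehat h)\lesssim\widehat\Gamma_{\widehat h}+S$. In both cases $\Delta(\widehat h)\lesssim\Delta(h_*)+S$, so $\E\Delta(\widehat h)\lesssim\Delta(h_*)$.

\emph{Comparison with $\rho_n$.} If $\rho_n(M)=1$, the bounded parameter space suffices. Otherwise take $h\geq d$ with $\Delta(h)/d<\min\{1,2\rho_n(M)\}$. Then $h<d^{1/(s+1)}$. For small $d_0$, the grid $\mathcal H$ has a point $h'\in[h,(h_0/d)h]$, and $\Delta(h_*)\leq\Delta(h')\lesssim\Delta(h)$.
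\end{proof}

\subsection{A perturbation available at every population}
Fix a smooth distribution function $\Psi$ with $\Psi(1)=0$, $\Psi(2)=1$, and $\Psi'\leq2$. For $h\geq h_0$ and $0<\delta\leq h/4$, put $S_h(x)=x-\delta\Psi(x/h)$. Then $1/2\leq S_h'\leq1$, $S_h(\I)\subseteq\I$, and $S_h$ is the identity on $(-\infty,h]$. The image of Lebesgue measure under $S_h$ has density $1+\delta\psi_h$, where $\psi_h\leq4/h$ is a probability density on $[h,2h]$.

Let $\Omega_0=\{\omega:t_\omega\leq h_0/2\}$. By \eqref{eq:tbar}, $\Lambda(\Omega_0)\geq1/2$, and $\Omega_0$ contains all types if $M$ is homogeneous. Quantities attached to the perturbed population carry a star. For $\omega\in\Omega_0$ define
\begin{equation}\label{eq:Rstar}
 R^*_\omega(x)=\delta\Psi(x/h)+R_\omega(S_h(x)),
\end{equation}
and leave the other responses unchanged. This function is nondecreasing and right-continuous, with limits $0$ and $t_\omega+\delta$. The new choice map is the old one composed with $S_h$.

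\begin{lemma}[Perturbation]\label{lem:perturb}
There is $\eta>0$ with the following property. Let $M$ be interior, $h\geq h_0$, and $0<\delta\leq\eta d$. Suppose that (a) $\delta\leq\eta h^{s+1}$ or (b) $h\leq\varepsilon/4$. Then there is $M^*\in\M$, homogeneous if $M$ is, with
\[
 \theta(M^*)-\theta(M)\geq\frac{c\delta}{2Ld},\qquad\mu^*=\mu+\mu_+,
\]
where $\mu_+$ is a nonnegative measure on $[h/2,2h]$ of mass at most $\delta$. In case (a) it can be chosen with $P_{M^*}=P_M$. In case (b) it can be chosen with $\chi^2(P_{M^*}\Vert P_M)\lesssim\delta^2/h$.
\end{lemma}
\begin{proof}
Use the responses \eqref{eq:Rstar}. For $\omega\in\Omega_0$ we have $t_\omega+\delta\leq h_0\leq\min\{h,\varepsilon/2\}$. By Theorem~\ref{thm:conserve}, $\mu^*_\omega-\mu_\omega$ is $\delta$ times the image of $\psi_h$ under the old choice map. That map lowers income by at most $h/2$, which proves the claim about $\mu_+$.

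We use one smoothness estimate. Suppose $S$ is smooth, $S(\I)\subseteq\I$, $0\leq S'\leq1$, and $\|S'-1\|_s\leq1$. Then
\begin{equation}\label{eq:chain}
 \max\{\|f\circ S\|_s,\ \|(f\circ S)S'\|_s\}\leq\big(1+C_s\|S'-1\|_s\big)\|f\|_s,
\end{equation}
where $C_s$ depends only on $s$. Indeed, the $j$th derivative of either function equals $f^{(j)}\circ S$ plus terms $f^{(i)}\circ S$, $i\leq j$, multiplied by polynomials without constant term in $S'-1$ and its first $j$ derivatives. Composition with $S$ increases neither suprema nor H\"older seminorms, and the product rule bounds the other terms. By scaling, $\|S_h'-1\|_s\lesssim\delta(h^{-1}+h^{-s-1})$.

\emph{Case (a).} Put $f^*_\omega=(f_\omega\circ S_h)S_h'$ on $\Omega_0$ and $f^*_\omega=f_\omega$ elsewhere. Applying $S_h$ to the counterfactual incomes of types in $\Omega_0$ restores the original law of $(\omega,X)$, so $P_{M^*}=P_M$. We have $f^*_\omega\geq c$ on $\I$. Since $\|S_h'-1\|_s\lesssim\eta$, \eqref{eq:chain} gives $\|f^*_\omega\|_s\leq L$ for small $\eta$. Set $Z_0=1$ in this case.

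\emph{Case (b).} Let $S=S_h$ if $s\leq1$ and $S=S_{\varepsilon/4}$ if $s>1$. Put $f^*_\omega=(f_\omega\circ S)/Z_0$ on $\Omega_0$ and $f^*_\omega=f_\omega/Z_0$ elsewhere. The normalizing constant satisfies $1\leq Z_0\leq1+L\delta$, so $f^*_\omega\geq c$ on $\I$. For $s\leq1$, composition with $S$ does not increase the norm. For $s>1$, apply \eqref{eq:chain} with $\|S'-1\|_s\lesssim\delta$. Thus $\|f^*_\omega\|_s\leq L$.

Again apply $S_h$ to the counterfactual incomes of types in $\Omega_0$. The resulting law of $(\omega,X)$ has likelihood ratio
\[
 \frac{f_\omega(S(S_h^{-1}(x)))}{f_\omega(x)}\cdot\frac{1+\delta\psi_h(x)}{Z_0}
\]
on $\Omega_0$, and $1/Z_0$ elsewhere. The first factor is one if $s\leq1$. If $s>1$, the map $S\circ S_h^{-1}$ is the identity outside $[0,\varepsilon/2]$ and moves points by at most $\delta$. As $f_\omega$ is then Lipschitz and bounded below on $\I$, the first factor is $1+O(\delta)$. The ratio is therefore $1+O(\delta)+O(\delta/h)\1\{h\leq x\leq2h\}$, and the $\chi^2$ divergence is $\lesssim\delta^2/h$. Both observed laws arise by applying the old choice map, which cannot increase the divergence.

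\emph{The elasticity.} In both cases $f^*_\omega=f_\omega/Z_0$ on $(-\infty,h]$ for $\omega\in\Omega_0$, and everywhere for other types. The equation defining $\theta^*$ is therefore
\begin{equation}\label{eq:thetastar}
 F_0(d\theta^*)-F_0(d\theta)=\int_{\Omega_0}\int_{t_\omega}^{t_\omega+\delta}f_\omega(x)\dd x\,\Lambda(\mathrm d\omega)\in[c\delta/2,L\delta].
\end{equation}
Hence $c\delta/(2Ld)\leq\theta^*-\theta\leq L\delta/(cd)$, and $\theta^*\leq T$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noupper}]
Use the construction of case (a) with $h=1$ and $0\leq\delta\leq h_0/2$. It preserves the observed law and leaves every density unchanged on $\I$, so $M$ need not be interior. The integral in \eqref{eq:thetastar} is continuous in $\delta$ and vanishes at zero. At $\delta=h_0/2$ it is at least $ch_0/4=LTd\geq F_0(dT)-F_0(d\theta)$. Every $\theta^*\in[\theta,T]$ is therefore attained.
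\end{proof}

\subsection{Lower bounds}
We use the standard two-point inequalities. Suppose two sample laws are at total variation distance $\upsilon$ and their parameters differ by $\kappa$. A set with level $1-\alpha$ at both has expected diameter at least $(1-2\alpha-\upsilon)\kappa$ under either law. The two expected absolute errors of any estimator sum to at least $(1-\upsilon)\kappa$. Also, $1+\chi^2$ is multiplicative over independent observations, and $\upsilon\leq\frac12\sqrt{\chi^2}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $h$ be the smallest $y\geq h_0$ with $\tau(y)\leq\min\{1/2,w_n(y)/d\}$. It exists because $\tau$ is right-continuous and tends to zero. Put
\[
 \varrho=\min\{1,w_n(h)/d\},\qquad\delta=\eta_1d\varrho,
\]
with $\eta_1>0$ small. Then $\rho_n(M)\leq2\varrho$.

\emph{Indistinguishability.} If $h^{s+1}\geq\min\{d,\sqrt{h/n}\}$, then $\delta\leq2\eta_1h^{s+1}$, and we use case (a) of Lemma~\ref{lem:perturb}. Otherwise $h<d^{1/(s+1)}\leq\varepsilon/4$ and $\delta\leq2\eta_1\sqrt{h/n}$, and we use case (b). For small $\eta_1$, either case gives $M'=M^*$ whose sample law is within total variation $(1-2\alpha)/2$ of that of $M$, with $\theta(M')-\theta(M)\gtrsim\varrho$. Since $\tau^*(2h)\leq\tau(h)$, we also have $\rho_n(M')\lesssim\varrho$. The two-point inequalities give both conclusions, provided $M'\in\M_K$.

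\emph{Doubling.} By \eqref{eq:tbar} and the choice of $h$, for small $\eta_1$ we have $\mu([-h,h])\geq\bar t/2\geq\delta$. If $h>2h_0$, minimality of $h$ also gives
\[
 \mu(|u|>h/2)\geq\bar t\min\{1/2,w_n(h/2)/d\}\geq2^{-s-1}\bar t\varrho\geq\delta.
\]
Let $B=[h/2,2h)$. For $y\geq2h$, adding $\mu_+$ leaves the mass outside $[-y,y]$ unchanged and at most doubles the mass inside. For $h_0\leq y<h/2$, it leaves the mass inside unchanged and at most doubles the mass outside. Hence
\[
 \lambda(y)/2\leq\lambda^*(y)\leq2\lambda(y)\qquad(y\geq h_0,\ y\notin B).
\]
Given $y\geq h_0$, let $y_1=2h$ if $y\in B$ and $y_1=y$ otherwise. Let $y_2=2h$ if $K_0^3y_1\in B$ and $y_2=K_0^3y_1$ otherwise. At most one of these two replacements occurs, so $y_2\leq4K_0^3y\leq Ky$. Both odds functions are nondecreasing, and $M\in\M_{K_0}$. Therefore
\[
 \lambda^*(Ky)\geq\lambda^*(y_2)\geq\lambda(y_2)/2\geq4\lambda(y_1)\geq2\lambda^*(y_1)\geq2\lambda^*(y).\qedhere
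\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:id}]
Theorem~\ref{thm:main}(i) gives $(1-\alpha)\diam\Theta_K(M)\leq\kappa_2\rho_n(M)$ for every $n$. Let $n\to\infty$. For the lower bound, repeat the preceding proof with $h^{s+1}$ in place of $w_n(h)$. Only case (a) occurs, so the two observed laws are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
The two conditions together say that $w_n(\sigma+d)/d\to0$. If they hold, take $h=d+y_n\sigma$ in \eqref{eq:rate}, with $y_n\to\infty$ slowly enough. Conversely, the fixed law puts positive mass outside some interval $[-y_0,y_0]$ with $y_0>0$. Windows along which the expression in \eqref{eq:rate} vanishes must eventually exceed $\max\{d,y_0\sigma\}$, which forces $w_n(\sigma+d)/d\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
For the upper bound take $h=\max\{\sigma,h_0\}$, which is admissible for small $\sigma_0$ and has $\tau(h)=0$. By \eqref{eq:contrast} and \eqref{eq:noise}, the set $\{\vartheta\in[a,T]:|\widehat G_h(\vartheta)|\leq bh^{s+1}+\sqrt{Vh/(\alpha n)}\}$ has level $1-\alpha$. Its expected diameter, and the expected error of a minimizer of $|\widehat G_h|$ on $[a,T]$, are $\lesssim\min\{1,w_n(h)/d\}$.

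For the lower bound let $0<\delta\leq\eta_1d$, with $\eta_1$ small. Let $\psi$ be a fixed smooth density on $[-1,-1/2]$, rescaled to $[-\sigma,-\sigma/2]$. The first population has elasticity $T$ and an error-free counterfactual density equal to $c$ on $[-2\varepsilon,2\varepsilon]$. Its error has density $\psi$ with probability $\delta/(dT)$ and is zero otherwise. Its observed law $P_1$ consists of an atom $c(dT-\delta)$ at zero and a density $\varphi+c\delta\psi$, where $\varphi=c$ on $\I$ for small $\sigma_0$.

Now consider any law with an atom $c'(dT-\delta)$ at zero and a density equal to $c'$ on $[-\sigma/2,\varepsilon]$. It is the observed law of an error-free population with elasticity $T-\delta/d$. To recover the counterfactual, shift the positive part right by $dT-\delta$ and fill the gap with the constant $c'$.

Applied to $P_1$ itself, this gives a counterfactual equal to $c+c\delta\psi$ on $\I$. That population belongs to $\mathcal A_\sigma$ if $\delta=\eta_1\min\{d,\sigma^{s+1}\}$, and it is observationally equivalent to the first. Applied to $P_2=(P_1-c\delta\psi)/(1-c\delta)$, it gives a counterfactual that is constant on $\I$, and
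\[
 \chi^2(P_1\Vert P_2)=(c\delta)^2\chi^2(\psi\Vert P_2)\leq c\delta^2\int\psi^2\lesssim\delta^2/\sigma.
\]
Here take $\delta=\eta_1\min\{d,\sqrt{\sigma/n}\}$. The two-point inequalities for these two pairs give the result.
\end{proof}

\subsection{Unrestricted frictions}
\begin{proof}[Proof of Theorem~\ref{thm:free}]
\emph{Coverage.} Bernstein's inequality and a union bound give
\begin{equation}\label{eq:bern}
 \Prob\{D_h>z(h,x)\}\leq4(m+1)e^{-x}.
\end{equation}
Put $W=\max_i\{D_{h_i}-z(h_i,x_i)\}_+$. Then $\Prob(W>0)\leq\frac\alpha2\sum_ie^{-i}<\alpha$. The leakage is nonnegative, so on $\{W=0\}$ every element of $\Theta(M)$ satisfies \eqref{eq:onesided}.

\emph{Risk.} By \eqref{eq:contrast}, the value $\theta+W/(cd)$ satisfies \eqref{eq:onesided} whenever it is at most $T$. Hence $(\widetilde\theta-\theta)_+\leq W/(cd)$. Since $z(h,x+y)\leq z(h,x)+z(h,y)$, \eqref{eq:bern} shows that the $i$th term in $W$ exceeds $z(h_i,y)$ with probability at most $e^{-i-y}$. Integrating and summing,
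\[
 \E W\lesssim\sum_ie^{-i}\big(\sqrt{h_i/n}+1/n\big)\lesssim\sqrt{d/n}+1/n.
\]
If $\widetilde\theta<\theta$, then $\widetilde\theta$ satisfies \eqref{eq:onesided}, so for every $i$,
\[
 cd(\theta-\widetilde\theta)\leq g(\widetilde\theta)\leq2bh_i^{s+1}+z(h_i,x_i)+D_{h_i}+\overline\Gamma(h_i).
\]
We may assume the right side of \eqref{eq:lograte} is below one. A near-minimizer $h$ then has $h<d^{1/(s+1)}$ and $h\log(eh/d)<nd^2$. Choose an admissible $h_i\in[h,(h_0/d)h]$. Then $x_i\asymp\log(eh/d)\leq nh$ and $nd\geq1$, so the terms of order $x_i/n$ and $1/n$ are dominated by the square-root terms. Taking expectations proves \eqref{eq:lograte}. As $\log(eh/d)\lesssim\log n$ for $h\leq1$ and $d=n^{-\beta}$, this also proves the upper bound in \eqref{eq:price}.

\emph{The logarithm is necessary.} Let $M$ be an interior frictionless population; a counterfactual equal to $2c$ on $\I$ provides one. Choose $\beta'$ with $\max\{1/(2s+1),2\beta-1\}<\beta'<\beta$, and put
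\[
 h=n^{-\beta'},\qquad\gamma=\beta-\beta',\qquad\delta=\eta_1\sqrt{h\log n/n}.
\]
Then $\delta/d\to0$ and $h^{s+1}\leq\sqrt{h/n}$. For large $n$, case (b) of Lemma~\ref{lem:perturb} gives $M^*$ with
\[
 \rho_n(M)\leq\frac2{\sqrt{nd}},\qquad
 \rho_n(M^*)\lesssim\frac{n^{\gamma/2}}{\sqrt{nd}},\qquad
 \kappa:=\theta(M^*)-\theta(M)\gtrsim\frac{n^{\gamma/2}\sqrt{\log n}}{\sqrt{nd}}.
\]
For small $\eta_1$, the sample laws satisfy $1+\chi^2\leq n^{\gamma/4}$. Suppose an estimator has $\E_M|\check\theta-\theta(M)|\leq\sqrt{\log n}\,\rho_n(M)$; otherwise there is nothing to prove. By Markov's inequality, the event $E=\{|\check\theta-\theta(M)|\geq\kappa/2\}$ has $\Prob_M(E)\lesssim n^{-\gamma/2}$. By the Cauchy--Schwarz inequality, $\Prob_{M^*}(E)\leq\{n^{\gamma/4}\Prob_M(E)\}^{1/2}\to0$. The risk at $M^*$ is therefore eventually at least $\kappa/4\gtrsim\sqrt{\log n}\,\rho_n(M^*)$.
\end{proof}

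\end{document}
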